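\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\leb}{\mathscr{L}}
\newcommand{\conto}{\mathscr{C}_0}
\newcommand{\contbu}{\mathscr{C}_{bu}}
\newcommand{\schw}{\mathscr{S}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\fourier}{\mathscr{F}}
\newcommand{\form}{\mathcal{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\gam}{|\Gamma(-\tfrac{\alpha}{2})|}

\begin{document}

\title[Ten definitions of the fractional Laplace operator: a short proof]{Ten definitions of the fractional Laplace operator: \\ a short proof of their equivalence}
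\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fractional Laplacian; approximate identity; singular integral; Dynkin's characteristic operator; Bochner's subordination; harmonic extension}
\subjclass[2020]{47G30; 35S05; 42B10}

\begin{abstract}
By a theorem of Kwaśnicki, ten definitions of $(-\Delta)^{\alpha/2}$, $\alpha \in (0, 2)$, describe one and the same operator on each of the spaces $\leb^p$ ($p \in [1, \infty)$), $\conto$ and $\contbu$ over $\R^d$. We give a short, self-contained proof of this theorem, including its assertions about pointwise and almost everywhere convergence. The six definitions that involve a limit are handled together by one convolution identity, which comes from Taylor's formula. We need no probability, no potential theory of a ball and no abstract theory of fractional powers. We also show that the integrals of Bochner and Balakrishnan in the statement have to be understood as improper ones.
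\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $d \ge 1$ and $\alpha \in (0, 2)$, and let $L = -(-\Delta)^{\alpha/2}$ be the fractional Laplace operator in $\R^d$. The usual formulae for $L$ give the same result on Schwartz functions, but it is far less obvious that they have the same maximal domain. Kwaśnicki~\cite{bib:k17} proved this for ten of them, in the Lebesgue spaces $\leb^p$ with $p \in [1, \infty)$, in the space $\conto$ of continuous functions that tend to zero at infinity, and in the space $\contbu$ of bounded and uniformly continuous functions. Our aim is a simpler proof of his theorem.

Several parts of the result are classical. Truncated singular integrals were used to describe spaces of potentials by Stein~\cite{bib:s61} and Wheeden~\cite{bib:w68}, and the inversion of Riesz potentials is treated in the books of Rubin~\cite{bib:r96} and Samko~\cite{bib:s01}. For the formulae of Bochner and Balakrishnan see~\cite{bib:bbw68,bib:k67,bib:ms01}, and for harmonic extensions see~\cite{bib:cs07,bib:mo69,bib:st10}. To our knowledge, only the argument of~\cite{bib:k17} covers the whole statement. It passes from one definition to the next by a different device each time. It uses M.~Riesz's formulae for the Poisson kernel and the Green function of a ball, Dynkin's formula for the stable process, and fine asymptotics of the gradient of the stable density. It also quotes the theory of fractional powers and the inversion theorem for Riesz potentials, and it states uniqueness of the harmonic extension without proof.

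We compare every definition directly with a single convolution equation instead. Apart from basic Fourier analysis, we quote two textbook results: convergence of approximate identities, and Bernstein's theorem on completely monotone functions. Denote
\[
 c_{d,\alpha} = \frac{2^\alpha \Gamma(\tfrac{d + \alpha}{2})}{\pi^{d/2} \gam} \, , \qquad c_\alpha = \frac{\gam}{2^\alpha \Gamma(\tfrac{\alpha}{2})} \, , \qquad \nu(z) = \frac{c_{d,\alpha}}{|z|^{d + \alpha}} \, .
\]

\begin{theorem}[Kwaśnicki~\cite{bib:k17}]
\label{th:main}
Suppose that $\X$ is $\leb^p$ with $p \in [1, \infty)$, $\conto$ or $\contbu$, and that $f, g \in \X$. The following meanings of the equation $L f = g$ are equivalent, all limits being taken in $\X$:
\begin{enumerate}[label={\rm (\alph*)}]
\item Fourier transform (for $\X = \leb^p$, $p \in [1, 2]$): $\fourier g(\xi) = -|\xi|^\alpha \fourier f(\xi)$;
\item weak formulation: $\int g \ph = \int f L \ph$ for every Schwartz function $\ph$, where $L \ph$ is the function with Fourier transform $-|\xi|^\alpha \fourier \ph(\xi)$;
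\item Bochner's formula:
\[
 g = \lim_{r \to 0^+} \frac{1}{\gam} \int_{r^2}^\infty (e^{t \Delta} f - f) t^{-1 - \alpha/2} dt ;
\]
\item Balakrishnan's formula:
\[
 g = \lim_{r \to 0^+} \frac{\sin \tfrac{\alpha \pi}{2}}{\pi} \int_0^{1/r^2} \Delta (s I - \Delta)^{-1} f \, s^{\alpha/2 - 1} ds ;
\]
\item singular integral:
\[
 g = \lim_{r \to 0^+} c_{d,\alpha} \int_{|z| > r} \frac{f(\cdot + z) - f(\cdot)}{|z|^{d + \alpha}} \, dz ;
\]
\item Dynkin's operator:
\[
 g = \lim_{r \to 0^+} c_{d,\alpha} \int_{|z| > r} \frac{f(\cdot + z) - f(\cdot)}{|z|^d (|z|^2 - r^2)^{\alpha/2}} \, dz ;
\]
\item quadratic form (for $\X = \leb^2$): for every $\ph \in H^{\alpha/2}$, the integral
\[
 \form(f, \ph) = \frac{1}{2} \iint (f(x + z) - f(x)) \overline{(\ph(x + z) - \ph(x))} \nu(z) dx dz
\]
exists, and $\langle g, \ph \rangle = -\form(f, \ph)$;
\item semigroup: $g = \lim_{t \to 0^+} \tfrac{1}{t} (p_t * f - f)$, where $\fourier p_t(\xi) = e^{-t |\xi|^\alpha}$;
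\item Riesz potential (for $\alpha < d$ and $\X = \leb^p$, $p \in [1, \tfrac{d}{\alpha})$): $f = -R * g$, where
\[
 R(z) = \frac{\Gamma(\tfrac{d - \alpha}{2})}{2^\alpha \pi^{d/2} \Gamma(\tfrac{\alpha}{2})} \, |z|^{\alpha - d} ;
\]
\item harmonic extension: $g = \lim_{y \to 0^+} \tfrac{1}{y} (u(\cdot, y) - f)$, where $y \mapsto u(\cdot, y)$ is a bounded continuous map from $[0, \infty)$ to $\X$ such that $u(\cdot, 0) = f$ and
\begin{equation}
\label{eq:pde}
 \Delta_x u + \alpha^2 c_\alpha^{2/\alpha} y^{2 - 2/\alpha} \partial_y^2 u = 0 \qquad \text{for $y > 0$.}
\end{equation}
\end{enumerate}
If $\X = \conto$ or $\X = \contbu$, then in~{\rm (c)--(f), (h)} and~{\rm (j)} it is enough to require convergence to $g(x)$ at every point $x$. If $\X = \leb^p$ and the above conditions hold, then these six limits also exist and are equal to $g(x)$ for almost every $x$.
\end{theorem}

\begin{remark}
\label{rem:improper}
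Our statement corrects that of~\cite{bib:k17} in one respect. There the integrals in~(c) and~(d) are required to converge absolutely over $(0, \infty)$. Absolute convergence implies our~(c) or~(d), and hence all other conditions. The converse, however, is false in every one of the spaces $\X$, see Example~\ref{ex:improper}. We therefore use improper integrals, as in~\cite{bib:bbw68,bib:k67}. The sign in~(g) is that of the detailed definition in~\cite[Section~2.5]{bib:k17}. The pointwise assertions about~(d), and the almost everywhere assertion about~(c), are not in the original statement; they require no additional work.
\end{remark}

\begin{remark}
We show that when $L f = g$, the expression under each of the six limits is the convolution of $g$ with an approximate identity. This strategy is an old one. It underlies the inversion formulae in~\cite{bib:bbw68,bib:r96,bib:s01}, it is applied to classes of kernels in~\cite{bib:r96,bib:s76}, and it is related to Shapiro's comparison of approximation methods by division of Fourier transforms~\cite{bib:s68}. In~\cite{bib:k17} it appears for~(f), with the Green function of a ball as the kernel. What we believe to be new is formula~\eqref{eq:k}. It produces the kernel from a second moment condition alone, with no restriction such as $\alpha < d$ or $p < \tfrac{d}{\alpha}$, and so it serves for~(c)--(f) and~(j) at once.
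\end{remark}

Section~\ref{sec:def} brings the six limits to a common form. The key identity is found in Section~\ref{sec:division}. Equivalence of~(a)--(j) is proved in Section~\ref{sec:norm}, and the two pointwise assertions in Section~\ref{sec:pointwise}. Section~\ref{sec:other} contains the example announced above.

We end this section with notation. We write $\fourier f(\xi) = \int e^{-i \xi \cdot x} f(x) dx$, $\schw$ for the Schwartz class, and $k_t(z) = (4 \pi t)^{-d/2} e^{-|z|^2 / (4 t)}$ for the kernel of $e^{t \Delta}$. Dilations are denoted by $K^{(r)}(z) = r^{-d} K(z / r)$, and positive constants by $C$. A function is \emph{unimodal} if it is non-negative, integrable, radial and non-increasing in $|z|$, that is, if it is an integrable superposition of indicators of balls centred at $0$. Convolutions of unimodal functions are unimodal, because the volume of the intersection of two balls does not increase with the distance between their centres. Thus the linear space
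\[
 \U = \{K \in \leb^1 : \text{$|K|$ has a unimodal majorant}\}
\]
is closed under dilations and convolutions.

Convolution with any $K \in \leb^1$ is bounded on $\X$, and if $\int K = 1$, then $K^{(r)} * g \to g$ in $\X$ as $r \to 0^+$ for all $g \in \X$. If $K \in \U$ and $x$ is a Lebesgue point of $g \in \leb^p$, then $|K| * |g|(x) < \infty$; if in addition $\int K = 1$, then $K^{(r)} * g(x) \to g(x)$. For these facts see~\cite[Section~I.1]{bib:sw71}.

\section{Definitions and their kernels}
\label{sec:def}

\subsection{Subordination}

For $\beta > -d$, the gamma integral gives
\begin{equation}
\label{eq:gamma}
 \int_0^\infty k_t(z) t^{-1 - \beta/2} dt = 2^\beta \pi^{-d/2} \Gamma(\tfrac{d + \beta}{2}) |z|^{-d - \beta} .
\end{equation}
Let $b_s = s \int_0^\infty e^{-s t} k_t \, dt$, so that $\Delta (s I - \Delta)^{-1} f = b_s * f - f$. By~\eqref{eq:gamma} and the reflection formula $\Gamma(1 + \tfrac{\alpha}{2}) \gam = \pi / \sin \tfrac{\alpha \pi}{2}$,
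\begin{equation}
\label{eq:nu}
 \nu = \frac{1}{\gam} \int_0^\infty k_t \, t^{-1 - \alpha/2} dt = \frac{\sin \tfrac{\alpha \pi}{2}}{\pi} \int_0^\infty b_s \, s^{\alpha/2 - 1} ds .
\end{equation}
In particular,
\begin{equation}
\label{eq:lk}
 \int (1 - \cos(\xi \cdot z)) \nu(z) dz = \frac{1}{\gam} \int_0^\infty (1 - e^{-t |\xi|^2}) t^{-1 - \alpha/2} dt = |\xi|^\alpha .
\end{equation}

By Bernstein's theorem, there is a probability measure $\eta$ on $(0, \infty)$ with Laplace transform $\exp(-\lambda^{\alpha/2})$, see~\cite[Chapters~1 and~3]{bib:ssv12}. For every $a > 0$, by Fubini,
\begin{equation}
\label{eq:moments}
 \int t^{-a} \eta(dt) = \frac{1}{\Gamma(a)} \int_0^\infty \lambda^{a - 1} \exp(-\lambda^{\alpha/2}) d\lambda = \frac{2 \Gamma(2 a / \alpha)}{\alpha \Gamma(a)} < \infty .
\end{equation}
Comparing Fourier transforms, we see that
\begin{equation}
\label{eq:ps}
 p_s = \int k_{s^{2/\alpha} t} \, \eta(dt) = p_1^{(s^{1/\alpha})} .
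\end{equation}
Hence $p_s$ is a bounded, smooth, unimodal probability density. Since $|\partial_i \partial_j k_t| \le C t^{-1} k_{2 t}$, formula~\eqref{eq:moments} also shows that $\partial_i \partial_j p_1 \in \U$. No other estimate of $p_s$ will be needed.

\subsection{Resolvent}

The resolvent kernel $G = \int_0^\infty e^{-s} p_s \, ds$ is a unimodal probability density, and $\fourier G(\xi) = (1 + |\xi|^\alpha)^{-1}$. By scaling, and because $\tfrac{\alpha}{2} < d$,
\begin{equation}
\label{eq:gmoment}
 \int G(z) |z|^{-\alpha/2} dz = \int_0^\infty e^{-s} s^{-1/2} ds \int p_1(z) |z|^{-\alpha/2} dz < \infty .
\end{equation}
We will prove that each of the conditions~(a)--(j) is equivalent to the equation
\begin{equation}
\tag{$\star$}\label{eq:star}
 f = G * (f - g) .
\end{equation}

\subsection{Harmonic extensions}

Equation~\eqref{eq:pde} may be understood classically or in the sense of distributions. We prove existence in the former sense and uniqueness in the latter. The kernel in the next lemma is the one found in~\cite{bib:cs07}.

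\begin{lemma}
\label{lem:ext}
Let $q(z) = c_\alpha c_{d,\alpha} (1 + |z|^2)^{-(d + \alpha)/2}$. For every $f \in \X$ there is exactly one extension $u$ as in~{\rm (j)}, namely $u(\cdot, y) = q^{(r)} * f$ with $y = c_\alpha r^\alpha$.
\end{lemma}

\begin{proof}
By the beta integral, $\int q = 1$, so this $u$ is a bounded continuous map into $\X$ with $u(\cdot, 0) = f$. Let $\Lambda$ be the operator in~\eqref{eq:pde}. In the variables $x, r$ it becomes $\Delta_x + \partial_r^2 + \tfrac{1 - \alpha}{r} \partial_r$. The kernel $q^{(r)}(x)$ is a multiple of $r^\alpha \omega$, where $\omega = (|x|^2 + r^2)^{-(d + \alpha)/2}$, and
\[
 \Lambda(r^\alpha \omega) = r^\alpha (\Delta_x + \partial_r^2 + \tfrac{1 + \alpha}{r} \partial_r) \omega = 0 .
\]
All derivatives of the kernel are $O((1 + |x|)^{-d - \alpha})$, locally uniformly in $r > 0$. We may thus differentiate under the integral sign, and $\Lambda u = 0$.

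For uniqueness, convolve the difference of two extensions, in the variable $x$, with a smooth compactly supported function, and let $v$ be the real or imaginary part of the result. It suffices to show that $v = 0$. The functions $v$ and $\Delta_x v$ are continuous, $|v| \le M$ for some $M$, and $v(x, 0) = 0$. By~\eqref{eq:pde}, $\partial_y^2 v$ is continuous for $y > 0$, and $\Lambda v = 0$ pointwise. Since $\Lambda y^{2/\alpha}$ is a positive constant, $\Lambda(|x|^2 - N y^{2/\alpha}) < 0$ for some $N > 0$. For $\eps, Y > 0$, consider
\[
 V(x, y) = v(x, y) - M y / Y - \eps (|x|^2 + N Y^{2/\alpha} - N y^{2/\alpha})
\]
in the strip $0 \le y \le Y$. Then $V \le 0$ on the boundary, $V \to -\infty$ as $|x| \to \infty$, and $\Lambda V > 0$ excludes an interior maximum. Hence $V \le 0$. Letting $\eps \to 0^+$ and then $Y \to \infty$, we get $v \le 0$. The same applies to $-v$.
\end{proof}

\subsection{Difference quotients}

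\begin{definition}
For a non-negative, radial, integrable function $\mu$ and $r > 0$, let
\[
 A_r f(x) = r^{-\alpha} \int (f(x + z) - f(x)) \mu^{(r)}(z) dz = r^{-\alpha} \bigl(\mu^{(r)} * f(x) - \|\mu\|_1 f(x)\bigr) .
\]
We also write $\psi(\xi) = \|\mu\|_1 - \fourier \mu(\xi) = \int (1 - \cos(\xi \cdot z)) \mu(z) dz$, so that $A_r$ is the Fourier multiplier with symbol $-r^{-\alpha} \psi(r \xi)$.
\end{definition}

By scaling, and by Lemma~\ref{lem:ext} in the last case, the expression under each limit in Theorem~\ref{th:main} is equal to $A_r f$ for the following choice of $\mu$:
\begin{align*}
 & \text{(c)} \ \ \frac{1}{\gam} \int_1^\infty k_t(z) t^{-1 - \alpha/2} dt , && \text{(d)} \ \ \frac{\sin \tfrac{\alpha \pi}{2}}{\pi} \int_0^1 b_s(z) s^{\alpha/2 - 1} ds , \\
 & \text{(e)} \ \ \nu(z) \ind_{\{|z| > 1\}} , && \text{(f)} \ \ c_{d,\alpha} |z|^{-d} (|z|^2 - 1)^{-\alpha/2} \ind_{\{|z| > 1\}} , \\[0.5em]
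 & \text{(h)} \ \ p_1(z) \quad (t = r^\alpha) , && \text{(j)} \ \ c_{d,\alpha} (1 + |z|^2)^{-(d + \alpha)/2} \quad (y = c_\alpha r^\alpha) .
\end{align*}
We call these functions \emph{the six kernels}. Each of them, except the one in~(h), satisfies
\begin{equation}
\label{eq:second}
 \int |z|^2 |\mu(z) - \nu(z)| dz < \infty .
\end{equation}
Indeed, in~(e), (f) and~(j) the integrand is locally integrable, and it is $O(|z|^{-d - \alpha})$ at infinity. The second moments of $k_t$ and $b_s$ are $2 d t$ and $2 d / s$. Therefore, by~\eqref{eq:nu}, the integral is a multiple of $\int_0^1 t^{-\alpha/2} dt$ in~(c), and of $\int_1^\infty s^{\alpha/2 - 2} ds$ in~(d).

\section{Division by the symbol}
\label{sec:division}

The whole proof rests on the following lemma.

\begin{lemma}
\label{lem:division}
Let $\mu$ be non-negative, radial and integrable, and suppose that either~\eqref{eq:second} holds or $\mu = p_1$. Then there is $K \in \leb^1$ such that $\int K = 1$ and
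\begin{equation}
\label{eq:division}
 \psi(\xi) = |\xi|^\alpha \fourier K(\xi) .
\end{equation}
If $\mu * G \in \U$, then $K \in \U$.
\end{lemma}

\begin{proof}
The function $J = \int_0^1 p_s \, ds$ is a unimodal probability density with Fourier transform $|\xi|^{-\alpha} (1 - e^{-|\xi|^\alpha})$. For $\mu = p_1$ we take $K = J$. Otherwise, let $\sigma = \mu - \nu$ and
\[
 v_{ij} = -\int_1^\infty \partial_i \partial_j p_s \, ds , \qquad w_{ij} = \int_0^1 (1 - \theta) (z_i z_j \sigma)^{(\theta)} d\theta .
\]
Both functions are in $\U$. For $v_{ij}$ this is because $\partial_i \partial_j p_s = s^{-2/\alpha} (\partial_i \partial_j p_1)^{(s^{1/\alpha})}$ and $\tfrac{2}{\alpha} > 1$. For $w_{ij}$, write $|z|^2 |\sigma(z)| = \tau(|z|)$. Then
\[
 |w_{ij}(z)| \le \int_0^1 \theta^{-d} \tau(|z| / \theta) d\theta = |z|^{1 - d} \int_{|z|}^\infty s^{d - 2} \tau(s) ds .
\]
The middle expression is integrable by~\eqref{eq:second}, and the last one is non-increasing in $|z|$.

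Clearly, $\fourier v_{ij}(\xi) = \xi_i \xi_j |\xi|^{-\alpha} e^{-|\xi|^\alpha}$. Taylor's formula $1 - \cos a = \int_0^1 (1 - \theta) a^2 \cos(\theta a) d\theta$ and~\eqref{eq:lk} give
\begin{equation}
\label{eq:taylor}
 \sum_{i,j} \xi_i \xi_j \fourier w_{ij}(\xi) = \int (1 - \cos(\xi \cdot z)) \sigma(z) dz = \psi(\xi) - |\xi|^\alpha .
\end{equation}
Now define
\begin{equation}
\label{eq:k}
 K = p_1 + (\|\mu\|_1 J - \mu * J) + \sum_{i,j} v_{ij} * w_{ij} .
\end{equation}
Then $K \in \leb^1$, and for $\xi \ne 0$,
\[
 \fourier K(\xi) = e^{-|\xi|^\alpha} + \psi(\xi) \, \frac{1 - e^{-|\xi|^\alpha}}{|\xi|^\alpha} + (\psi(\xi) - |\xi|^\alpha) \, \frac{e^{-|\xi|^\alpha}}{|\xi|^\alpha} = \frac{\psi(\xi)}{|\xi|^\alpha} \, .
\]
By~\eqref{eq:taylor}, $\psi(\xi) = |\xi|^\alpha + O(|\xi|^2)$, whence $\int K = \fourier K(0) = 1$. Finally, all terms in~\eqref{eq:k} other than $\mu * J$ are in $\U$, and $0 \le \mu * J \le e \, \mu * G$.
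\end{proof}

From now on $\mu$ is any of the six kernels, and $K$ is given by Lemma~\ref{lem:division}. We use~\eqref{eq:division} in the form
\begin{equation}
\label{eq:key}
 A_r G = K^{(r)} * G - K^{(r)} .
\end{equation}
This holds because both sides are integrable and have Fourier transform $-|\xi|^\alpha \fourier K(r \xi) / (1 + |\xi|^\alpha)$.

\section{Norm convergence}
\label{sec:norm}

In this section $f, g \in \X$. The four lemmas below show that~(a)--(j) are equivalent to~\eqref{eq:star}, which is the first part of Theorem~\ref{th:main}. The first of them covers~(c)--(f), (h) and~(j).

\begin{lemma}
\label{lem:norm}
We have $A_r f \to g$ in $\X$ as $r \to 0^+$ if and only if~\eqref{eq:star} holds.
\end{lemma}

\begin{proof}
Assume~\eqref{eq:star}, and let $h = f - g$. By~\eqref{eq:key},
\begin{equation}
\label{eq:approx}
 A_r f = (A_r G) * h = K^{(r)} * (G * h) - K^{(r)} * h = K^{(r)} * g ,
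\end{equation}
and this converges to $g$. Conversely, if $A_r f \to g$, then, again by~\eqref{eq:key},
\[
 G * g = \lim_{r \to 0^+} (A_r G) * f = \lim_{r \to 0^+} K^{(r)} * (G * f - f) = G * f - f . \qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:weak}
Each of the conditions~{\rm (a)} and~{\rm (b)} is equivalent to~\eqref{eq:star}.
\end{lemma}

\begin{proof}
For $p \in [1, 2]$, the Fourier transform turns~\eqref{eq:star} into $(1 + |\xi|^\alpha) \fourier f = \fourier f - \fourier g$, which is~(a).

Let $\ph \in \schw$. The norms of $\ph(\cdot + z) + \ph(\cdot - z) - 2 \ph$ in $\leb^1$ and in $\conto$ are $O(\min(1, |z|^2))$. Hence, by~\eqref{eq:lk},
\[
 L \ph = \frac{1}{2} \int (\ph(\cdot + z) + \ph(\cdot - z) - 2 \ph) \nu(z) dz \in \leb^1 \cap \conto .
\]
Taking Fourier transforms, we see that
\begin{equation}
\label{eq:test}
 \ph = G * (\ph - L \ph) .
\end{equation}
Since $L$ commutes with translations and reflections, (b) is equivalent to $g * \ph = f * L \ph$ for all $\ph \in \schw$. With $h = f - g$, this reads
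\[
 h * \ph = f * (\ph - L \ph) \qquad \text{for all $\ph \in \schw$.}
\]
If $f = G * h$, this identity follows from~\eqref{eq:test}. Conversely, convolving it with $G$ we obtain $G * h * \ph = f * \ph$ for all $\ph \in \schw$, and so $f = G * h$.
\end{proof}

\begin{lemma}
\label{lem:form}
For $\X = \leb^2$, conditions~{\rm (g)} and~{\rm (a)} are equivalent.
\end{lemma}

\begin{proof}
Let $\ph \in \leb^2$. Plancherel's theorem in the variable $x$, followed by Fubini and~\eqref{eq:lk}, gives
\begin{equation}
\label{eq:form}
 \form(f, \ph) = (2 \pi)^{-d} \int |\xi|^\alpha \fourier f(\xi) \overline{\fourier \ph(\xi)} d\xi
\end{equation}
whenever both sides converge absolutely. For $f = \ph$ the integrands are non-negative, and the equality holds unconditionally. By the Schwarz inequality, both sides converge absolutely if $f, \ph \in H^{\alpha/2}$. Now~(a) implies that $f \in H^{\alpha/2}$, and~(g) follows from~\eqref{eq:form}. Conversely, (g) and~\eqref{eq:form} show that $\int (\fourier g + |\xi|^\alpha \fourier f) \overline{\fourier \ph} = 0$ for all $\ph \in \schw$, which is~(a).
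\end{proof}

\begin{lemma}
\label{lem:riesz}
For $\alpha < d$ and $\X = \leb^p$, $p \in [1, \tfrac{d}{\alpha})$, condition~{\rm (i)} is equivalent to~\eqref{eq:star}.
\end{lemma}

\begin{proof}
By~\eqref{eq:ps}, \eqref{eq:moments} with $a = \tfrac{\alpha}{2}$, and~\eqref{eq:gamma} with $\beta = -\alpha$,
\[
 \int_0^\infty p_s \, ds = \frac{\alpha}{2} \int t^{-\alpha/2} \eta(dt) \int_0^\infty k_s \, s^{\alpha/2 - 1} ds = R .
\]
Since $p_s * p_t = p_{s + t}$, it follows that $R * G = \int_0^\infty (1 - e^{-s}) p_s \, ds = R - G$. The restriction on $p$ ensures that $R \in \leb^1 + \leb^{p'}$, where $\tfrac{1}{p} + \tfrac{1}{p'} = 1$. Thus, for every $h \in \leb^p$, $R * |h|$ is finite almost everywhere, and by Fubini,
\[
 R * h = G * h + R * (G * h) = G * h + G * (R * h) .
\]
If~\eqref{eq:star} holds, the choice $h = f - g$ gives $R * f - R * g = f + R * f$, which is~(i). If~(i) holds, the choice $h = g$ gives $-f = G * g - G * f$, which is~\eqref{eq:star}.
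\end{proof}

\section{Pointwise convergence}
\label{sec:pointwise}

It remains to prove the last two assertions of Theorem~\ref{th:main}. For the first one we use the standard argument based on the positive maximum principle, with a perturbation at infinity as in~\cite[Section~2.6]{bib:k17}.

\begin{lemma}
\label{lem:everywhere}
Let $\X = \conto$ or $\X = \contbu$, and let $f, g \in \X$. If $A_r f(x) \to g(x)$ for every $x$, then~\eqref{eq:star} holds.
\end{lemma}

\begin{proof}
We may assume that $f$ and $g$ are real. Let $F = G * (f - g)$ and $h = f - F$; we need to show that $h = 0$. The pair $(F, F - f + g)$ satisfies~\eqref{eq:star}, so $A_r F \to F - f + g$ by Lemma~\ref{lem:norm}. Consequently, $A_r h(x) \to h(x)$ for every $x$.

Suppose that $h(x_0) > 0$. Let $M = \sup h$, $\eps > 0$ and $\ph(x) = M \exp(-\eps^2 |x - x_0|^2)$. The function $h + \ph$ exceeds $M$ at $x_0$, while its upper limit at infinity is at most $M$. It therefore attains its maximum at some $x_1$, and $h(x_1) \ge h(x_0)$, because $\ph(x_1) \le \ph(x_0)$. As $\mu \ge 0$, we have $A_r (h + \ph)(x_1) \le 0$. By~\eqref{eq:test} and Lemma~\ref{lem:norm}, $A_r \ph \to L \ph$ uniformly. Hence
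\[
 h(x_0) \le h(x_1) \le -L \ph(x_1) \le C M \eps^\alpha ,
\]
where the last step follows by scaling. For small $\eps$ this is a contradiction. Thus $h \le 0$, and in the same way $-h \le 0$.
\end{proof}

Almost everywhere convergence requires one estimate, which takes care of the singularity of Dynkin's kernel on the unit sphere.

\begin{lemma}
\label{lem:majorant}
For each of the six kernels and every $r > 0$, we have $\mu^{(r)} * G \in \U$. In particular, $K \in \U$.
\end{lemma}

\begin{proof}
Except in case~(f), $\mu$ itself is in $\U$. In case~(f), write $\mu^{(r)} * G = (\mu * U)^{(r)}$, where $U = G^{(1/r)}$. We have $\mu(z) \le C \bigl||z| - 1\bigr|^{-\alpha/2}$, and any sphere meets a ball of radius $\rho$ in a set of surface measure at most $C \rho^{d - 1}$. Therefore, for all $x$ and $\rho$,
\[
 \int_{|z - x| < \rho} \mu(z) dz \le C \rho^{d - 1} \int_{|x| - \rho}^{|x| + \rho} |s - 1|^{-\alpha/2} ds \le C \rho^{d - \alpha/2} = C \int_{|z| < \rho} |z|^{-\alpha/2} dz .
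\]
Since $U$ is a superposition of indicators of balls, $\mu * U(x) \le C \int U(z) |z|^{-\alpha/2} dz$. By~\eqref{eq:gmoment}, $\mu * U$ is bounded. For $|x| \ge 4$, splitting the convolution at $|z| = \tfrac{1}{2} |x|$, we find that
\[
 \mu * U(x) \le \|\mu\|_1 U(\tfrac{1}{2} x) + C |x|^{-d - \alpha} .
\]
So $\|\mu\|_1 U(\tfrac{1}{2} x) + C (1 + |x|)^{-d - \alpha}$, with $C$ large enough, is a unimodal majorant of $\mu * U$. The last assertion follows from Lemma~\ref{lem:division}.
\end{proof}

\begin{lemma}
\label{lem:ae}
Suppose that $f, g \in \leb^p$ satisfy~\eqref{eq:star}. Then for almost every $x$ the integral $A_r f(x)$ converges absolutely for all $r > 0$, and $A_r f(x) \to g(x)$ as $r \to 0^+$.
\end{lemma}

\begin{proof}
Let $h = f - g$. Almost every $x$ is a Lebesgue point of both $g$ and $h$ and satisfies $f(x) = G * h(x)$. Fix such an $x$, and any $r > 0$. By Lemma~\ref{lem:majorant}, the functions $G$, $\mu^{(r)} * G$, $|K^{(r)}|$ and $|K^{(r)}| * G$ are in $\U$, so their convolutions with $|h|$ are finite at $x$. By Fubini, all integrals in~\eqref{eq:approx} converge absolutely at $x$, and each equality there is valid at $x$. Thus $A_r f(x) = K^{(r)} * g(x)$ for all $r > 0$. Since $K \in \U$ and $\int K = 1$, this converges to $g(x)$.
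\end{proof}

The proof of Theorem~\ref{th:main} is complete.

\section{Further results}
\label{sec:other}

We now justify Remark~\ref{rem:improper}; nothing above depends on this section. The phenomenon is familiar from the theory of fractional powers, where absolute convergence describes a real interpolation space rather than the domain, see~\cite{bib:k67}.

\begin{example}
\label{ex:improper}
For each $\X$ we find $f, g \in \X$ which satisfy~\eqref{eq:star}, although neither of the integrals in~(c) and~(d) converges absolutely over $(0, \infty)$. Let $T_t f$ stand for $f - k_t * f$ or $f - b_{1/t} * f$. In both cases $T_t$ has symbol $m(t |\xi|^2)$, where $m \ge 0$ and $m \ge \tfrac{1}{2}$ on $[1, \infty)$. After the substitution $s = 1/t$ in~(d), absolute convergence means that $\int_0^\infty \|T_t f\|_\X \, t^{-1 - \alpha/2} dt < \infty$. For any $h \in \X$, the functions $f = G * h$ and $g = f - h$ satisfy~\eqref{eq:star}. It is therefore enough to choose $h$ so that
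\begin{equation}
\label{eq:lower}
 \|T_t f\|_\X \ge C t^{\alpha/2} / \log \tfrac{1}{t} \qquad \text{for small $t > 0$.}
\end{equation}

For $\X = \leb^1$, take $h = \sum_{n \ge 1} n^{-2} k_{4^{-n}}$. The terms with $2^n \ge |\xi|$ show that $\fourier h(\xi) \ge C / \log |\xi|$ for $|\xi| \ge 2$. Then~\eqref{eq:lower} follows from $\|T_t f\|_1 \ge |\fourier (T_t f)(\xi)|$ with $|\xi| = t^{-1/2}$.

For the other spaces, fix a non-zero $\ph \in \schw$ with $\fourier \ph$ supported in the open unit ball. Let $e_1 = (1, 0, \ldots, 0)$, $\ph_n(x) = \exp(i 2^n x_1) \ph(x - n e_1)$ and $h = \sum_{n \ge 1} \ph_n / n$. As $\sum_n |\ph_n|$ is bounded, the series converges in $\conto$ and, by Hölder's inequality, in $\leb^p$ for every $p > 1$. The functions $\fourier \ph_n$ have disjoint supports, on which $2^{n - 1} \le |\xi| \le 2^{n + 1}$. Hence, for $4^{1 - n} \le t < 4^{2 - n}$,
\[
 \langle T_t f, \ph_n \rangle = \frac{1}{(2 \pi)^d n} \int \frac{m(t |\xi|^2)}{1 + |\xi|^\alpha} \, |\fourier \ph_n(\xi)|^2 d\xi \ge \frac{C \, 2^{-n \alpha}}{n} \, .
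\]
The Lebesgue norms of $\ph_n$ do not depend on $n$, so Hölder's inequality gives~\eqref{eq:lower}.
\end{example}

\end{document}
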